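\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Prescribed and extreme values of $\zeta'(\rho)$]{Prescribed and extreme values of $\zeta'(\rho)$\\ at simple zeros on the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in every dyadic interval, at simple zeros on the critical line, $|\zeta'(\rho)|$ takes every order of magnitude between $\exp(\pm c\sqrt{\log T/\log\log T})$, for any $c<\sqrt{2\log 2}$. In a longer interval we find such zeros at which $\zeta'(\rho)$ has the larger size of Bondarenko and Seip. The proofs combine the resonance method with Levinson's method and assume no hypothesis.
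\end{abstract}
\maketitle

\section{Introduction}

We write $\rho$ for a non-trivial zero of the Riemann zeta function and $\gamma$ for its imaginary part. The derivative $\zeta'(\rho)$ reflects the spacing of the zeros near $\rho$, and its reciprocal appears in the explicit formula for the summatory function of the M\"obius function. Hejhal \cite{He} showed, conditionally, that $\log(|\zeta'(\rho)|/\log T)$ is approximately Gaussian with variance $\frac12\log\log T$ when $\gamma\asymp T$. Much less is known about the extremes. The model of Farmer, Gonek and Hughes \cite{FGH} suggests that the largest value of $\log|\zeta'(\rho)|$ has order $\sqrt{\log T\log\log T}$. The GUE conjecture suggests that $|\zeta'(\rho)|$ can be as small as $T^{-1/3+o(1)}$.

Ng \cite{Ng} brought Soundararajan's resonance method \cite{So} to this problem. On the Riemann hypothesis he proved that $|\zeta'(\rho)|$ infinitely often exceeds any fixed power of $\log\gamma$ (see also \cite{MN}), and that infinitely often
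\[
|\zeta'(\rho)|\ll\exp\Big(-c\sqrt{\frac{\log\gamma}{\log\log\gamma}}\Big),\qquad c<\sqrt{2/3}.
\]
His argument allows these small values to be zero. Assuming also a large zero-free region for Dirichlet $L$-functions, he obtained large values $\exp(c\sqrt{\log\gamma/\log\log\gamma})$ with $c<1/\sqrt2$.

More recently, Dell, Malik, Vatwani and Wattanawanichkul \cite{DMVW} obtained $\log|\zeta'(\rho)|\gg(\log T)^{1/4}(\log\log T)^{-1/2}$ on the Riemann hypothesis alone. They recovered Ng's order from an additional zero-free half-plane, and both of their results extend to Dirichlet $L$-functions. Hardy \cite{Har} found large values of $\zeta$ very close to its zeros on the generalized Riemann hypothesis. The paper \cite{DMVW} also reports announced proofs of these hypotheses. We use none of those announcements.

Our first result contains the three theorems of \cite{Ng}, with no hypothesis and with a larger constant.

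\begin{theorem}\label{all}
Fix $0<c<\sqrt{2\log2}=1.177\ldots$. There is a constant $C=C(c)$ with the following property. Let $T$ be sufficiently large, and let $V$ be any real number with
\[
|V|\le c\sqrt{\frac{\log T}{\log\log T}}.
\]
Then there are at least $T\exp(-CV^2/\ell)$ simple zeros $\rho=\frac12+i\gamma$ with $T<\gamma<2T$ and
\[
C^{-1}e^{V}\log T\le|\zeta'(\rho)|\le Ce^{V}\log T .
\]
Here $\ell=\log\big(2+\frac{\log T}{(1+V^2)\log\log T}\big)$.
\end{theorem}

Thus every large dyadic interval contains $T^{1-o(1)}$ zeros with an extremely large derivative, and $T^{1-o(1)}$ zeros with an extremely small \emph{non-zero} derivative. Every size in between also occurs, up to a bounded factor. For example, $|\zeta'(\rho)|\asymp1$ infinitely often. When $|V|\le(\log T)^{1/2-\eta}$ with $\eta>0$ fixed, we have $\ell\asymp\log\log T$, so the count has the Gaussian shape suggested by Hejhal's theorem. The constant $\sqrt{2\log 2}$ exceeds the constant $1$ obtained in \cite{So} for $\zeta(\frac12+it)$ itself. As far as we know, Theorem \ref{all} is new even on the generalized Riemann hypothesis.

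Building on work of Aistleitner \cite{Ai}, Bondarenko and Seip \cite{BS} gained a factor $\sqrt{\log\log\log T}$ in the exponent for large values of $\zeta(\frac12+it)$ on $[\sqrt T,T]$. Their argument rests on positivity, which, as Hardy remarks, is lost in the usual sums over zeros. We nevertheless reach their order.

\begin{theorem}\label{larger}
There is an absolute constant $c_1>0$ such that, for all large $T$, some simple zero $\rho=\frac12+i\gamma$ with $\sqrt T\le\gamma\le T$ satisfies
\[
|\zeta'(\rho)|\ge\exp\Big(c_1\sqrt{\frac{\log T\log\log\log T}{\log\log T}}\Big).
\]
\end{theorem}

Both theorems fall well short of the conjectured extremes. Our $c_1$ is small, whereas de la Bret\`eche and Tenenbaum \cite{BT} allow any constant below $\sqrt2$ for $\zeta(\frac12+it)$ on $[1,T]$. We also do not prove an analogue of Theorem \ref{larger} for small values. That would require an upper bound for a mean value which positivity bounds only from below.

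\section{Notation}

We put $L=\log T$, $L_2=\log L$ and $\theta=0.21$. The parameters are chosen in the following order. First $A$ is a large absolute constant and $B=A^{5/2}$. Next $\e>0$ is small in terms of $A$ and $c$, and $X=T^{\e}$. Finally $T$ is large.

We write $o_\e(1)$ for a quantity whose modulus has an upper limit, as $T\to\infty$, that tends to zero with $\e$, uniformly in the other variables. Implied constants may depend on $A$, $c$ and fixed exponents. They depend on $\e$ only where we say so, or in terms that save a power of $T$. In Section \ref{s:lev} they are absolute.

A positive rational is \emph{smooth} if it involves only primes $p\le X$. An integer is \emph{rough} if it has no such prime factor. We set $\zeta_X(s)=\prod_{p\le X}(1-p^{-s})^{-1}$.

The \emph{height} of a positive rational $q=q_1/q_2$ in lowest terms is $H(q)=q_1q_2$. We have $H(qq')\le H(q)H(q')$, and
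\begin{equation}\label{gap}
|\log q|\ge\tfrac12H(q)^{-1/2}\qquad(q\ne1).
\end{equation}
So the logarithms of the rationals with $N<H(q)\le2N$ are spaced at least $1/(4N)$ apart. Summing dyadically, we get for real $\tau$ and $y>0$
\begin{equation}\label{space}
\sum_{\substack{N_1<H(q)\le N_2\\|\log q-\tau|\le y}}H(q)^{-1/2}\ll N_1^{-1/2}+yN_2^{1/2}.
\end{equation}

Let $\omega_p$, for $p$ prime, be independent and uniformly distributed on the unit circle, and put $\omega^q=\prod_p\omega_p^{v_p(q)}$. We write $\E$ and $\|\cdot\|_n$ for the expectation and the $L^n$ norm. A \emph{polynomial} is a finite sum $S=\sum_q\widehat S(q)\omega^q$, and its height is the largest $H(q)$ that occurs. We regard $S$ as a function of $t$ by putting $\omega_p=p^{-it}$. If $S$ has height at most $N$, then
\begin{equation}\label{l1}
\sum_q|\widehat S(q)|\ll(N\log 2N)^{1/2}\|S\|_2 .
\end{equation}

\section{Explanation of the method}

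The works \cite{Ng,DMVW,Har} sum over zeros against a resonator, and for large values this leads to primes in arithmetic progressions. We do not sum over zeros. We choose $t$ at random from a resonating measure and run Levinson's argument \cite{Le} in a window of length $O(1/L)$ about $t$. Heath-Brown \cite{HB} and Selberg observed that this argument detects simple zeros. It will also control the derivative at the zero it finds. Our mollifier uses only the primes above $X$, which the resonator does not affect.

For $F(y)=e^{-2y}\max(0,1-y/\theta)$ a direct computation gives
\[
1+\int_0^1\!\!\int_0^\infty e^{4(s+y)}\big((1-s)F'(y)+F(y)\big)^2dy\,ds
=\frac12+\frac{e^4-13}{32\,\theta}+\frac{\theta(e^4-5)}{24}=7.124\ldots.
\]
By approximation we may therefore fix a real $F\in C_c^\infty(\mathbb R)$ with $F(0)=1$, $F(y)=0$ for $y\ge\theta$, and
\begin{equation}\label{levconst}
1+\int_0^1\!\!\int_0^\infty e^{4(s+y)}\big((1-s)F'(y)+F(y)\big)^2dy\,ds<7.2 .
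\end{equation}
What matters is that $7.2<e^2$. Define
\[
g_t(z)=\zeta\Big(\frac12+it+\frac zL\Big),\qquad
m_t(z)=\sum_{h\text{ rough}}\frac{\mu(h)F(\log h/L)}{h^{1/2+it+z/L}},
\]
\[
I_t=g_t(\alpha)\,m_t(a)\,g_{-t}(\beta)\,m_{-t}(b).
\]
The expected mean value of $I_t$, suitably normalized, is
\[
\mathcal K=\mathcal K(\alpha,a;\beta,b)=1+\int_0^1\!\!\int_0^\infty\kappa_{\alpha,a}\,\kappa_{\beta,b}\,dy\,ds,
\]
where
\[
\kappa_{\alpha,a}(s,y)=e^{-\alpha s-ay}\big(F'(y)+(\alpha-a)F(y)\big).
\]
Taking $A$ large, we may assume that $\mathcal K(A,A;A,A)\le1+10^{-5}$. We shall work in the ranges
\begin{equation}\label{range}
|\alpha|=20B,\quad|\beta|=40B,\quad|a|,|b|\le10B,\qquad T^{0.999}\le|t|\le T^{1.001}.
\end{equation}

The first proposition turns a mean value of $I_t$ into zeros.

\begin{proposition}\label{transfer}
For every sufficiently large $A$ there is a constant $C_0$ such that the following holds for large $T$. Let $\mathcal G$ be the set of $t$ for which there is a simple zero $\rho=\frac12+i\gamma$ with
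\[
|\gamma-t|\le B/L,\qquad C_0^{-1}L\,|g_t(A)|\le|\zeta'(\rho)|\le C_0L\,|g_t(A)|.
\]
Let $Q>0$, and let $\nu$ be a finite positive measure on $T^{0.999}\le|t|\le T^{1.001}$. Suppose that
\begin{equation}\label{hyp}
\Big|\frac1Q\int I_t\,d\nu(t)-\mathcal K\Big|\le A^{-2}
\end{equation}
for all $\alpha,\beta,a,b$ in \eqref{range}. Then $\int_{\mathcal G}|g_t(A)m_t(A)|^2d\nu(t)\ge Q/100$.
\end{proposition}

The second proposition lets us verify \eqref{hyp}. Put
\[
P_\alpha=\prod_{p\le X}\big(1-\omega_pp^{-1/2-\alpha/L}\big)^{-1}.
\]
For smooth $q=q_1/q_2$, the coefficient of $\omega^q$ in $P_\alpha\overline{P_{\bar\beta}}$ is
\[
e_q(\alpha,\beta)=\zeta_X\Big(1+\frac{\alpha+\beta}L\Big)q_1^{-1/2-\alpha/L}q_2^{-1/2-\beta/L}.
\]

\begin{proposition}\label{expand}
Fix $\eta>0$ and $0<\delta\le\frac14$. In the ranges \eqref{range} we have
\[
I_t=\sum_{H(q)\le T^{1.43}}c_q(t)q^{-it}+O(T^{-100}),\qquad c_q^{(j)}(t)\ll_jT^\eta|t|^{-j}H(q)^{-1/2}.
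\]
If $q$ is smooth, then
\[
c_q(t)=K^+e_q(\alpha,\beta)+K^-\Big(\frac{|t|}{2\pi}\Big)^{-\frac{\alpha+\beta}L}e_q(-\beta,-\alpha)+O\big(T^{\eta-\delta/2}H(q)^{-1/2+\delta}\big).
\]
The numbers $K^\pm$ do not depend on $q$ or $t$, and
\[
K^\pm\ll1,\qquad K^++e^{-\alpha-\beta}K^-=\mathcal K+o_\e(1).
\]
The same expansion holds for $g_t(\alpha)g_{-t}(\beta)$, with other numbers $K^\pm\ll1/\e$.
\end{proposition}

These propositions are proved in Sections \ref{s:lev} and \ref{s:exp}.

For Theorem \ref{all} we use a resonator indexed by rationals, so that each prime may occur in the numerator or the denominator. The extremal sets of \cite{BT} use the same freedom. Our resonator has height about $T^{0.72}$ but only about $T^{0.28}$ terms, and \eqref{space} then disposes of the off-diagonal terms. A second factor confines the Euler product to a window of bounded width. It is built from truncated exponentials over blocks of primes, in the manner of Harper \cite{Hp} and Radziwi\l\l{} and Soundararajan \cite{RS}. Arguin and Bailey \cite{AB} localize prime sums for a similar purpose.

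For Theorem \ref{larger} the resonator is too long for $\int I_t\,d\nu$ to be evaluated. However, \eqref{hyp} asks only how this integral varies with the shifts, and positivity is enough to determine that.

\section{Large and small values of $\zeta'(\rho)$: Proof of Theorem \ref{all}}

\subsection{The resonator}
For a positive rational $r$ put
\[
\Err(r)=H(r)^{1/2}T^{-1}+T^{-0.285}+T^{-\delta/2}H(r)^{-1/2+\delta}.
\]

\begin{lemma}\label{reso}
There are constants $\delta\in(0,\frac14]$, $\eta_1>0$ and $n_1$, depending only on $c$, with the following property. We can find real numbers $f_p$, all of one sign and vanishing unless $L<p\le\exp(L^{1/5})$, and real polynomials $R_1,\dots,R_4$ in these primes, of height at most $T^{0.181}$, such that
\[
\psi=\prod_p(1+2f_p\re\omega_p),\qquad R_0=R_1R_2R_3R_4,\qquad\mathcal F=\sum_pf_p^2
\]
satisfy:

\noindent $(i)$ $f_p\ll|V|p^{-1/2}$, $\mathcal F\ll V^2/\ell$, and $\displaystyle\sum_p\frac{2f_p}{(1+2f_p^2)\sqrt p}=V$.

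\noindent $(ii)$ $\|R_i\|_8\le e^{8\mathcal F}$ for $0\le i\le4$.

\noindent $(iii)$ $\E\big[(R_0-\psi)^2|G|\big]\le e^{-\sqrt L}\|\psi\|_2^2\,\|G\|_{n_1}$ for every random variable $G$.

\noindent $(iv)$ $\sum_{r,r'}|\widehat R_0(r)\widehat R_0(r')|\Err(rr')\ll T^{-\eta_1}$.
\end{lemma}

\begin{proof}
We take $f_p$ supported on $L<p\le Y$ and proportional to a parameter $\lambda$. In both cases below $\max|f_p|=o(1)$, and we choose $\lambda$ by continuity so that the identity in $(i)$ holds. Put $a_p=\log(pL_2/L)$, so that $0<a_p\le\log p$.

\emph{Case 1: $|V|\le\frac1{100}\sqrt{L/L_2}$.} Take
\[
f_p=\lambda p^{-1/2},\qquad\log Y=\min\big(L^{1/5},L/(5000V^2)\big)\ge2L_2.
\]
The sum $\ell_0=\sum_{L<p\le Y}1/p$ is at least $\log2+o(1)$ and is $\gg\ell$. We have $\lambda=(1+o(1))V/(2\ell_0)$. This gives $(i)$, and also $\sum2f_p^2\log p\le L/4000$. Set $s_1=s_2=1/100$.

\emph{Case 2: $|V|>\frac1{100}\sqrt{L/L_2}$.} Take $Y=L^k$ with $k$ a large constant, and
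\[
f_p=\frac{\lambda}{\sqrt p\,(2\log p-L_2)}.
\]
Here $\ell\asymp1$. The prime number theorem, with $u=\log p/L_2$, gives
\begin{align*}
\sum_p\frac{2f_p}{\sqrt p}&\sim\frac{2\lambda}{L_2}\int_1^k\frac{du}{u(2u-1)}=\frac{2\lambda}{L_2}\log\Big(2-\frac1k\Big),\\
\sum_p2f_p^2\log p&\sim\frac{2\lambda^2}{L_2}\int_1^k\frac{du}{(2u-1)^2}\le\frac{\lambda^2}{L_2},\\
\sum_p2f_p^2a_p&\sim\frac{2\lambda^2}{L_2}\int_1^k\frac{(u-1)\,du}{u(2u-1)^2}\le(2\log2-1)\frac{\lambda^2}{L_2}.
\end{align*}
Hence $\lambda\asymp VL_2$, and $(i)$ follows. Let $s_0=1/(2\log2)=0.7213\ldots$. Since $c^2<2\log2$, we can fix $k$ and $\eta_0>0$ so that $\lambda^2\le(1-2\eta_0)s_0LL_2$. Set
\[
s_1=(1-\eta_0)s_0,\qquad s_2=(1-\eta_0)(1-s_0).
\]
The last two sums above are then at most $(1-\eta_0+o(1))s_1L$ and $(1-\eta_0+o(1))s_2L$. Each reduced class modulo $5$ contributes asymptotically a quarter of each sum.

In both cases, let $\psi_i$ be the part of the product $\psi$ with $p\equiv i\pmod5$. We have $\widehat\psi_i(r)=\prod_{p\mid H(r)}f_p$ whenever this coefficient is non-zero. Form $R_i$ from $\psi_i$ by keeping the terms with
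\[
\log H(r)\le s_1L/4,\qquad\sum_{p\mid H(r)}a_p\le s_2L/4 .
\]
Then $R_i$ is real and has height at most $T^{0.181}$.

After replacing every $\omega_p$ by $-\omega_p$ if necessary, all coefficients of $\psi$ are non-negative. So for even $n$, any subsum of $\psi$ has $L^n$ norm at most $\|\psi\|_n\le e^{n\mathcal F}$. This proves $(ii)$, and also $\|R_0-\psi\|_4\le e^{4\mathcal F}$.

Now choose $r$ with probability proportional to $\widehat\psi_i(r)^2$. The events $p\mid H(r)$ are independent, with probabilities at most $2f_p^2$. Each of the two truncated quantities is a sum of independent terms in $[0,\log Y]$, and its mean is below the cutoff by $\gg L$. Chernoff's bound therefore gives
\[
\|R_0-\psi\|_2\le\exp(-c'L/\log Y)\|\psi\|_2
\]
with $c'=c'(c)>0$. We also have $L/\log Y\gg L^{4/5}+\mathcal F$ and $\|\psi\|_2\ge1$. Thus $(iii)$ follows, for a small fixed $y>0$, from H\"older's inequality
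\[
\E\big[(R_0-\psi)^2|G|\big]\le\|R_0-\psi\|_2^{2-y}\|R_0-\psi\|_4^{y}\|G\|_{4/y}.
\]

For $(iv)$, note that $R_0$ has at most $T^{s_2+o(1)}$ terms. In Case 1 this follows from its height. In Case 2 the number of terms is at most $T^{s_2}\prod_{L<p\le Y}(1+2e^{-a_p})$, and $\sum e^{-a_p}\ll L/L_2$. Since $\|\psi\|_2=T^{o(1)}$, Cauchy's inequality gives
\[
\Big(\sum_r|\widehat R_0(r)|\Big)^2\le T^{s_2+o(1)}.
\]
As $H(rr')^{1/2}\le T^{s_1}$, $s_1+s_2<1$ and $s_2<0.279$, the first two terms of $\Err$ contribute a negative power of $T$. For the third term, if $0\le d\le\frac14$ then
\begin{align*}
\sum_{r,r'}|\widehat\psi(r)\widehat\psi(r')|H(rr')^{-1/2+d}&\le\prod_p\big(1+4f_p^2+4|f_p|p^{-1/2+d}\big)\\
&\le\exp\big(O(\mathcal F+Y^d|V|)\big).
\end{align*}
Take $\delta=1/(4k)$. In Case 2 the bound with $d=\delta$ is $T^{o(1)}$. In Case 1 use $d=0$ together with $H(rr')^\delta\le T^{\delta/50}$.
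\end{proof}

\subsection{The window}
Put $D=\lfloor\e^{-1/3}\rfloor$ and $J=\lfloor\frac34L_2\rfloor$. For $0\le j\le J$ put
\[
X_j=T^{\e e^{-j}},\qquad d_j=2^jD.
\]
Then $\log X_J\asymp\e L^{1/4}$ and $d_J\gg L^{0.519}$. Let $\mathcal P_j$ be the set of primes in $(X_{j+1},X_j]$ for $j<J$, and let $\mathcal P_J$ be the set of primes up to $X_J$. All the primes in $\psi$ lie in $\mathcal P_J$. Define
\[
U_j=\sum_{p\in\mathcal P_j}\sum_{n\le D}\frac{\omega_p^n}{np^{n/2}},\qquad U=\sum_jU_j,\qquad x_j=\re U_j,\qquad x=\re U .
\]

Fix a smooth even $\varrho\ge0$, supported in $[-1,1]$, with integral $1$. The function $\varphi(y)=\int\varrho(\xi)e^{i\xi y}d\xi$ is a real Schwartz function, and $\varphi\ge\cos1$ on $[-1,1]$. With $E_d(y)=\sum_{n\le d}y^n/n!$, set
\[
M=\prod_jE_{d_j}(-U_j),\qquad\Phi=\int\varrho(\xi)e^{-i\xi V}\prod_jE_{d_j}(i\xi x_j)\,d\xi,\qquad R=R_0\Phi .
\]
The polynomials $\Phi$ and $R$ are real. Both $M$ and $\Phi$ have height at most $\prod_jX_j^{Dd_j}\le T^{4\e^{1/3}}$.

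Let $\Delta_j=2^{-d_j}e^{6|U_j|}$ and $\Delta=\prod_j(1+\Delta_j)-1$. From $|e^{-y}E_d(y)-1|\le2^{-d}e^{3|y|}$ we obtain
\begin{equation}\label{point}
|Me^U-1|\le\Delta,\qquad|\Phi-\varphi(x-V)|\ll\Delta\,(1+|x-V|)^{-3}.
\end{equation}
For the second bound, note that $\prod_je^{-i\xi x_j}E_{d_j}(i\xi x_j)-1$ is holomorphic in $\xi$ and bounded by $\Delta$ for $|\xi|\le2$. Then use Cauchy's estimates and integrate by parts three times.

\begin{lemma}\label{weight}
Put $\sigma=\sqrt{L_2}$. For each fixed $n$ we have $\|\Phi\|_n\ll1$ and $\|M\|_n\le L^{O(1)}$. Moreover:

\noindent $(i)$ $\|R\|_2^2\asymp\|\psi\|_2^2/\sigma\ge1/\sigma$.

\noindent $(ii)$ $\|R(MP_\alpha-1)\|_2=o_\e(1)\|R\|_2$ for $|\alpha|\le40B$.

\noindent $(iii)$ $\|R(x-V)\|_2\ll\|R\|_2$, $\ \|RU_j\|_2\ll\|R\|_2$ for $j<J$, and $\|RU_J\|_2\ll L^{0.51}\|R\|_2$.
\end{lemma}

\begin{proof}
Let $\E_\psi$ and $\mathbb P_\psi$ refer to the density $\psi^2/\|\psi\|_2^2$. The $\omega_p$ remain independent, and
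\[
\E_\psi\omega_p=\frac{2f_p}{1+2f_p^2},\qquad\E_\psi\omega_p^2=\frac{f_p^2}{1+2f_p^2},\qquad\E_\psi\omega_p^n=0\quad(n\ge3).
\]
By Hoeffding's lemma, for any complex numbers $b_p$,
\begin{equation}\label{hoef}
\E_\psi\exp\Big(\re\sum_pb_p\omega_p\Big)\le\exp\sum_p\Big(2|b_pf_p|+\tfrac12|b_p|^2\Big).
\end{equation}
The inner sum in $U_j$ is $\omega_pp^{-1/2}+O(1/p)$, and $\sum|f_p|p^{-1/2}\ll L^{1/2}$. So for fixed $n$,
\begin{equation}\label{expmom}
\E_\psi e^{n|U_j|}\ll1\quad(j<J),\qquad\E_\psi e^{n|U_J|}\le\exp(O(L^{1/2})).
\end{equation}
In particular $\E_\psi|U_J|^n\ll L^{n/2}$, and every moment of $\Delta_J$ is $O(1/L)$. By independence and Minkowski's inequality, $\prod_{j<J}(1+\Delta_j)-1$ has $L^n$ norm $O(2^{-D})$.

The same reasoning applies to $\E$, with $f_p=0$. It shows that $\|\Delta\|_n\ll1$ and that $e^{|U|}$ and $P_\alpha$ have moments $L^{O(1)}$. With \eqref{point} this gives the first assertion.

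Lemma \ref{reso}$(i)$ implies $\sum|f_p|/p=o(1)$. So under $\mathbb P_\psi$ the variable $x$ has mean $V+o(1)$ and variance $\sim\sigma^2/2$, while $x_J$ has variance $\sim\sigma^2/8$. The third absolute central moments of the summands have sum $O(1)$. The Berry--Esseen theorem, whose error here is $O(\sigma^{-3})$, gives
\begin{equation}\label{be}
\mathbb P_\psi(|x-V|\le1)\gg1/\sigma,\qquad\sup_y\mathbb P_\psi(|x_J-y|\le1)\ll1/\sigma .
\end{equation}
For $G\ge0$ define
\[
\E_*G=\sigma\,\E_\psi\big[G\,(1+|x-V|)^{-4}\big].
\]
We always have $\E_*G\le\sigma\E_\psi G$. If $G$ depends only on the primes above $X_J$, then conditioning on those primes and using \eqref{be} gives $\E_*G\ll\E_\psi G$. In particular $\E_*1\ll1$. By H\"older's inequality, every $\E_*$-moment of $\Delta$ is $o_\e(1)$.

Next, with $b_p=(p^{-\alpha/L}-1)p^{-1/2}$,
\[
\log P_\alpha-U=\sum_{p\le X}b_p\omega_p+O(\e+2^{-D/2}).
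\]
Over $p>X_J$ we have $f_p=0$ and $\sum|b_p|^2\ll\e^2$. Over $p\le X_J$ we have $\sum|b_p|^2\ll L^{-3/2}$ and $\sum|b_pf_p|\ll L^{-1/4}$. By \eqref{hoef}, the two parts of the sum, divided by $\e$ and by $L^{-1/4}$ respectively, have bounded exponential moments. Hence every $\E_*$-moment of $|P_\alpha e^{-U}-1|$ is $o_\e(1)$. By \eqref{point}, the same is true of $|MP_\alpha-1|$.

From \eqref{point} and \eqref{be} we now get
\[
\E_\psi\varphi(x-V)^2\asymp1/\sigma,\qquad\E_\psi(\Phi-\varphi(x-V))^2=o_\e(1)/\sigma,
\]
and also
\[
\E_\psi[\Phi^2(x-V)^2]\ll1/\sigma,\qquad\E_\psi[\Phi^2|G|^2]\ll\sigma^{-1}(\E_*|G|^4)^{1/2}.
\]
Taking $G=MP_\alpha-1$ and $G=U_j$ proves $(i)$--$(iii)$ with $\psi\Phi$ in place of $R$. All the factors that multiply $\psi$ have $\E$-moments $L^{O(1)}$, so Lemma \ref{reso}$(iii)$ lets us replace $\psi$ by $R_0$.
\end{proof}

\subsection{Mean values}
Fix a smooth $w\ge0$, supported in $[\frac54,\frac74]$, with integral $1$. Put $\langle G\rangle=T^{-1}\int G(t)w(t/T)\,dt$. By \eqref{gap}, \eqref{l1} and integration by parts, a polynomial $S$ of height at most $T^{1.9}$ satisfies
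\begin{equation}\label{mean}
\langle S\rangle=\E S+O(T^{-100}\|S\|_2).
\end{equation}

\begin{lemma}\label{means}
We have:

\noindent $(i)$ $\langle R^2|M|^2I_t\rangle=(\mathcal K+o_\e(1))\|R\|_2^2$ for $\alpha,\beta,a,b$ in \eqref{range}.

\noindent $(ii)$ $\langle R^2Mg_t(A)m_t(A)\rangle=(1+o_\e(1))\|R\|_2^2$.

\noindent $(iii)$ $\langle R^2|Mg_t(A)|^2\rangle+\langle R^2|m_t(A)|^2\rangle\ll\|R\|_2^2/\e$.
\end{lemma}

\begin{proof}
$(i)$ Apply Proposition \ref{expand} with $\eta=\eta_1/4$, and let $r$ be smooth. By integration by parts, the term $q$ contributes negligibly to $\langle r^{-it}I_t\rangle$ unless $|\log qr|\le T^{\eta-1}$. If $q\ne1/r$, this forces $H(q)\ge T^{2-2\eta}/(4H(r))$, by \eqref{gap}. By \eqref{space}, all such terms contribute
\[
\ll T^{2\eta}\big(H(r)^{1/2}T^{-1}+T^{-0.285}\big).
\]
Hence
\begin{align*}
\langle r^{-it}I_t\rangle={}&K^+e_{1/r}(\alpha,\beta)+K^-\big\langle(t/2\pi)^{-(\alpha+\beta)/L}\big\rangle e_{1/r}(-\beta,-\alpha)\\
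&+O(T^{2\eta}\Err(r)).
\end{align*}
When $H(r)>T^{1.43}$ there is no term $q=1/r$, but then the main terms are smaller than the error.

We sum this against the coefficients of $R^2|M|^2=R_0^2S$, where $S=\Phi^2|M|^2$. The polynomial $S$ has height at most $T^{16\e^{1/3}}$, and $\|S\|_2\le L^{O(1)}$. Also $\Err(rr')\le H(r')^{1/2}\Err(r)$. By \eqref{l1} and Lemma \ref{reso}$(iv)$, the total error is $O(T^{17\e^{1/3}-\eta_1/2})$. For small $\e$ this is $o(\|R\|_2^2)$.

By Lemma \ref{weight}$(ii)$, the first main term sums to
\[
K^+\,\E\big[R^2MP_\alpha\,\overline{MP_{\bar\beta}}\big]=K^+(1+o_\e(1))\|R\|_2^2 .
\]
In the same way the second sums to $K^-e^{-\alpha-\beta}(1+o_\e(1))\|R\|_2^2$. This proves $(i)$.

$(ii)$ By \cite[Theorem 4.11]{Ti}, on the support of $w(t/T)$ we have
\[
g_t(A)=\sum_{n\le4T}n^{-1/2-it-A/L}+O(T^{-1/2}).
\]
So, up to an error $O(T^{(\theta-1)/2})$, the product $g_t(A)m_t(A)$ is a Dirichlet polynomial of length $4T^{1+\theta}$. Its coefficients are $O(T^\eta n^{-1/2})$, and they equal $n^{-1/2-A/L}$ for smooth $n\le4T$. The argument of $(i)$ gives
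\[
\langle r^{-it}g_t(A)m_t(A)\rangle=\E[\omega^rP_A]+O(T^{2\eta}\Err(r)).
\]
Summing against the coefficients of $R^2M$ gives the main term $\E[R^2MP_A]$, and Lemma \ref{weight}$(ii)$ applies.

$(iii)$ The argument of $(i)$, with the last sentence of Proposition \ref{expand}, gives
\[
\langle R^2|M|^2g_t(\alpha)g_{-t}(\beta)\rangle\ll\|R\|_2^2/\e\qquad(|\alpha|=20B,\ |\beta|=40B).
\]
By the maximum principle this also holds at $\alpha=\beta=A$. Next, $R^2|m_t(A)|^2$ is a polynomial of height below $T^{1.9}$, and its two factors involve disjoint sets of primes. By \eqref{mean} its mean is
\[
\ll\|R\|_2^2\prod_{X<p\le T}(1+1/p)\ll\|R\|_2^2/\e.\qedhere
\]
\end{proof}

\subsection{Completion of the proof}
Take
\[
d\nu=T^{-1}R^2|M|^2w(t/T)\,dt,\qquad Q=\|R\|_2^2.
\]
We now fix $\e$ small, and allow implied constants to depend on it. By Lemma \ref{means}$(i)$, Proposition \ref{transfer} applies.

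Let $\mathbb P$ be the probability measure proportional to $R^2w(t/T)\,dt$, and put $\mathcal D=Mg_t(A)m_t(A)$. Lemma \ref{means}$(i)$ extends to $\alpha=\beta=A$ by the maximum principle. Together with Lemma \ref{means}$(ii)$ it gives
\[
\int|\mathcal D-1|^2d\mathbb P=\mathcal K(A,A;A,A)-1+o_\e(1)\le2\cdot10^{-5}.
\]
Proposition \ref{transfer} gives $\int_{\mathcal G}|\mathcal D|^2d\mathbb P\ge\frac1{100}+o(1)$. By the triangle inequality, $\mathbb P(\mathcal G)\ge0.009$.

For $1\le i\le4$, the polynomial $R^2R_i^2$ has height below $T^{1.9}$, and
\[
\E[R^2R_i^2]\le\|R_0\|_8^2\|R_i\|_8^2\|\Phi\|_4^2\ll e^{32\mathcal F}.
\]
We apply Markov's inequality to these bounds, to Lemma \ref{weight}$(iii)$ through \eqref{mean}, and to Lemma \ref{means}$(iii)$. The result is a set $\mathcal G'\subset\mathcal G\cap[\frac54T,\frac74T]$ with $\mathbb P(\mathcal G')\ge1/200$ on which
\[
\tfrac12\le|\mathcal D|\le2,\qquad|Mg_t(A)|+|m_t(A)|+|x-V|\ll1,
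\]
\[
|U_j|\le d_j/20\quad(0\le j\le J),\qquad R_i^2\le\sigma^2e^{32\mathcal F}\quad(1\le i\le4).
\]
Here the conditions on the $U_j$ fail with total probability $\ll\sum_{j<J}d_j^{-2}+L^{1.02}d_J^{-2}$, which is $o_\e(1)$.

On $\mathcal G'$ we have $\Delta_j\le0.7^{d_j}$, so $\Delta\le\frac12$. By \eqref{point}, $|M|\asymp e^{-V}$ and $\Phi\ll1$ there. Since $|\mathcal D|\ge\frac12$ and both of its factors $Mg_t(A)$ and $m_t(A)$ are bounded, we have $|Mg_t(A)|\asymp1$. Hence $|g_t(A)|\asymp e^V$. So each $t\in\mathcal G'$ lies within $B/L$ of the ordinate of a simple zero on the critical line with $|\zeta'(\rho)|\asymp Le^V$.

Finally, $R^2\ll\sigma^8e^{128\mathcal F}$ on $\mathcal G'$. By Lemma \ref{weight}$(i)$, the Lebesgue measure of $\mathcal G'$ is $\gg T\sigma^{-9}e^{-128\mathcal F}$. The number of zeros obtained is at least $L/(2B)$ times this measure. As $\mathcal F\ll V^2/\ell$, Theorem \ref{all} follows. \qed

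\section{Larger values of $\zeta'(\rho)$: Proof of Theorem \ref{larger}}

Let $\e<10^{-5}$ and $N=\lfloor X^{1/10}\rfloor$, and put
\[
\mathcal L=\exp\Big(\sqrt{\frac{\log N\log\log\log N}{\log\log N}}\Big).
\]
De la Bret\`eche and Tenenbaum \cite{BT}, sharpening \cite{BS}, proved that the maximum of $\sum_{m,n\in\mathcal M}(m,n)/\sqrt{mn}$ over sets $\mathcal M$ of $N$ positive integers is $N\mathcal L^{2\sqrt2+o(1)}$. So we can choose such a set with
\begin{equation}\label{gcd}
\sum_{m,n\in\mathcal M}H(m/n)^{-1/2}\ge N\mathcal L^2 .
\end{equation}
As in \cite{BS}, we group nearby frequencies. Let $n_j$ be the number of $m\in\mathcal M$ with $\lfloor T\log m\rfloor=j$, and put
\[
W(t)=\Big|\sum_j\sqrt{n_j}\,e^{ijt/T}\Big|^2=\sum_\tau w_\tau e^{i\tau t}.
\]
Then $w_\tau\ge0$ and $\sum w_\tau\le N^2$. With $G_v(t)=e^{-t^2/v^2}$, define
\[
W_v(q)=\int W(t)q^{-it}G_v(t)\,dt,\qquad\Sigma(v)=\sum_{H(q)\le X}H(q)^{-1/2}W_v(q).
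\]
The Fourier transform of $G_v$ is positive, so $W_v(q)\ge0$. Its rapid decay gives
\[
W_T(1)\ll T\sum_jn_j=TN.
\]
For given $q$, the groups $i$ and $j$ contain at most $\min(n_i,n_j)\le\sqrt{n_in_j}$ pairs with $m/n=q$. Hence
\[
W_T(q)\gg T\,\#\{(m,n)\in\mathcal M^2:m/n=q\}.
\]
The pairs with $H(m/n)>X$ contribute at most $N^2X^{-1/2}\le1$ to \eqref{gcd}. Therefore $\Sigma(T)\gg TN\mathcal L^2$.

The function $\Sigma(v)$ is continuous and tends to $0$ with $v$. Choose $T_0\in(0,T]$ to maximize it on $(0,T]$. Let $0\le\chi\le1$ be a smooth even function with $\chi^{(j)}(t)\ll_j|t|^{-j}$ which equals $1$ for $2T^{1-10\e}\le|t|\le T^{1+\e}$ and vanishes outside $T^{1-10\e}\le|t|\le2T^{1+\e}$. Put
\[
d\nu=W(t)G_{T_0}(t)\chi(t)\,dt,\qquad Q=\zeta_X(1)\Sigma(T_0)\gg TN\mathcal L^2 .
\]

We verify \eqref{hyp} using Proposition \ref{expand} with $\eta=\e/10$ and $\delta=\frac14$. By integration by parts, a pair $(\tau,q)$ is negligible unless $|\log q-\tau|\le T^{11\e-1}$. By \eqref{space}, the terms with $H(q)>X$ contribute
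\begin{equation}\label{tail}
\ll N^2T^{1+\eta}\big(X^{-1/2}+T^{11\e-0.285}\big)=o(T).
\end{equation}
Every $q$ with $H(q)\le X$ is smooth. For these $q$, the error in the formula for $c_q(t)$ contributes $\ll N^2X^2T^{7/8+\eta}=o(T)$.

It remains to handle the factor $|t|^{-s}$, where $s=(\alpha+\beta)/L$. We write it as a superposition of Gaussians. Put $T_1=T^{1-11\e}$ and $T_2=T^{1+2\e}$. Integrating by parts and substituting $y=t^2/v^2$, we find on the support of $\chi$ that
\[
T_2^{-s}+s\int_{T_1}^{T_2}G_v(t)\,v^{-s-1}dv=\Gamma(1+s/2)\,|t|^{-s}+O(T^{-2\e}).
\]
We insert this formula and then remove $\chi$. Since $\sum_{H(q)\le X}|e_q|\ll L^2X^{1/2}$, the total cost is $\ll L^2X^{1/2}N^2T^{1-2\e}=o(T)$. Now $G_{T_0}G_v=G_{v'}$, where $v'=(T_0^{-2}+v^{-2})^{-1/2}\le T$. We arrive at
\begin{align*}
\int I_t\,d\nu={}&K^+\sum_{H(q)\le X}e_q(\alpha,\beta)W_{T_0}(q)+o(T)\\
&+\frac{K^-(2\pi)^s}{\Gamma(1+s/2)}\sum_{H(q)\le X}e_q(-\beta,-\alpha)\Big(T_2^{-s}W_{T_0}(q)+s\int_{T_1}^{T_2}\frac{W_{v'}(q)}{v^{s+1}}\,dv\Big).
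\end{align*}
For $H(q)\le X$, both $e_q(\alpha,\beta)$ and $e_q(-\beta,-\alpha)$ equal $\zeta_X(1)H(q)^{-1/2}(1+O(\e))$. Also
\[
T_2^{-s}=e^{-\alpha-\beta}(1+O(\e)),\qquad\int_{T_1}^{T_2}|sv^{-s-1}|\,dv\ll\e.
\]
All the numbers $W_v(q)$ are non-negative, and $\Sigma(v')\le\Sigma(T_0)$ by the choice of $T_0$. It follows that
\[
\int I_t\,d\nu=Q\big(K^++e^{-\alpha-\beta}K^-+o_\e(1)\big)=Q(\mathcal K+o_\e(1)).
\]
So \eqref{hyp} holds once $\e$ is a sufficiently small absolute constant.

Next write $|m_t(A)|^2=\sum_qb_qq^{-it}$. Here $b_q\ll LH(q)^{-1/2}$, and $b_q=0$ unless $q=1$ or $X<H(q)\le T^{2\theta}$. Arguing as in \eqref{tail},
\[
\int|m_t(A)|^2d\nu\ll LW_T(1)+o(T)\ll LTN .
\]
Comparing this with Proposition \ref{transfer}, we find $t\in\mathcal G$ in the support of $\nu$ with $|g_t(A)|^2\gg\mathcal L^2/L$. This gives a simple zero on the critical line with $|\zeta'(\rho)|\gg\mathcal L$. After conjugating if necessary, its ordinate lies in $[T^{0.999},T^{1.001}]$. Since $\log N\sim\e L/10$, Theorem \ref{larger} follows on replacing $T$ by $T^{0.99}$. \qed

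\section{Levinson's argument in a window: Proof of Proposition \ref{transfer}}\label{s:lev}

Let $\Omega$ be the rectangle $|\re z|<5A$, $|\im z|<2B$, and put $\delta_0=10^{-4}$. We call a pair $(g,m)$ of holomorphic functions on $\Omega$ \emph{admissible} if, with $f=(g+g')m$,

\smallskip
\noindent (a) $|g|\le e^{7A}$ and $|m|\le e^{7A}$ on $\Omega$;

\noindent (b) $|gm-1|+|g'm|\le\delta_0$ at $z=A+iv$ for $|v|\le B$;

\noindent (c) $\int_{-B}^B|f(-2+iv)|^2dv\le7.3\cdot2B$.

\begin{lemma}\label{local}
Let $A$ be large and let $(g,m)$ be admissible. Suppose that $g(z)=ue^{-lz/2}Y(z)$, where $|u|=1$, $0.999\le l\le1.001$, and $Y$ is real on the imaginary axis. Then $Y$ has a simple zero $iv$ with $-B<v<B$.
\end{lemma}

\begin{proof}
Suppose not. Put
\[
G=g+g'=ue^{-lz/2}Y_1,\qquad Y_1=(1-l/2)Y+Y'.
\]
Choose $v_1\in(-B,-B+1)$ and $v_2\in(B-1,B)$ so that $Yf$ has no zero on the segments $[-2,A]+iv_j$. Let $h=v_2-v_1$.

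By (a) and Cauchy's estimates, $|G|$ and $|f|$ are at most $e^{O(A)}$ on the discs of radius $3A$ about $A+iv_j$. By (a) and (b), they are at least $e^{-O(A)}$ at the centres. Jensen's formula \cite[\S9.4]{Ti} then shows that $\arg G$ and $\arg f$ change by $O(A)$ along any part of these segments.

Let $n$ be the number of zeros of $G$ in the closed rectangle $[0,A]\times[v_1,v_2]$. We count them by the argument principle, indenting the left side to the left by small semicircles about the zeros of $Y$. Say there are $k$ such zeros. By assumption, all are multiple.

Follow the left side upwards. On each of the $k+1$ straight pieces, $Y$ is real and non-zero and $Y'$ is purely imaginary. So $\re(Y_1/Y)=1-l/2>0$, and $\arg Y_1$ changes by less than $\pi$. At a multiple zero of $Y$ the function $Y_1$ vanishes, and the semicircle is described clockwise. So there $\arg Y_1$ changes by at most $-\pi+o(1)$ as the radius shrinks. Altogether the change in $\arg G$ is at most $-lh/2+\pi+o(1)$.

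On the right side, (b) gives $|g'/g|\le2\delta_0$. So there $\arg G$ changes by at most $2\delta_0h+\pi$ in modulus. Hence
\[
2\pi n\ge(l/2-2\delta_0)h-O(A).
\]

Now apply Littlewood's lemma \cite[\S9.9]{Ti} to $f$ on $[-2,A]\times[v_1,v_2]$. Each of the $n$ zeros is a zero of $f$ at distance at least $2$ from the left side. So
\[
4\pi n\le\int_{v_1}^{v_2}\log|f(-2+iv)|\,dv-\int_{v_1}^{v_2}\log|f(A+iv)|\,dv+O(A^2).
\]
By (c) and the concavity of the logarithm, the first integral is at most $\frac h2\log7.3+O(1)$. By (b), the second is at least $-2\delta_0h$. Dividing by $h\asymp A^{5/2}$, we get
\[
l-6\delta_0\le\tfrac12\log7.3+O(A^{-1/2}).
\]
This is false for large $A$, because $l-6\delta_0>0.998$ and $\frac12\log7.3<0.994$.
\end{proof}

When $g_t(A)m_t(A)\neq0$, put $\tilde g=g_t/g_t(A)$ and $\tilde m=m_t/m_t(A)$.

\begin{lemma}\label{compact}
There is a constant $C_0=C_0(A)$ such that the following holds for large $T$. If $T^{0.999}\le|t|\le T^{1.001}$ and $(\tilde g,\tilde m)$ is admissible, then $t\in\mathcal G$.
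\end{lemma}

\begin{proof}
Otherwise there are $T_n\to\infty$ and $t_n$ giving admissible pairs for which the conclusion fails with $C_0=n$. Write $\zeta(\frac12+iy)=e^{-i\vartheta(y)}Z(y)$, where $Z$ is Hardy's function. With $L=\log T_n$, put
\[
Y_n(z)=Z(t_n-iz/L)/|g_{t_n}(A)|.
\]
This function is real on the imaginary axis. By Stirling's formula, uniformly on $\Omega$,
\[
\tilde g_n(z)=u_ne^{-l_nz/2+o(1)}Y_n(z),\qquad|u_n|=1,\quad l_n=\log|t_n|/L .
\]
By (a) and Montel's theorem, along a subsequence $u_n$, $l_n$, $\tilde g_n$, $\tilde m_n$ and $Y_n$ all converge, the functions locally uniformly. The limit pair is admissible. So by Lemma \ref{local}, $Y=\lim Y_n$ has a simple zero $iv$ with $|v|<B$.

The real functions $y\mapsto Y_n(iy)$ therefore have zeros $v_n\to v$, and $|Y_n'(iv_n)|\to|Y'(iv)|\neq0$. The point $\rho=\frac12+i(t_n+v_n/L)$ is a zero of $\zeta$, and
\[
|Y_n'(iv_n)|=\frac{|\zeta'(\rho)|}{L\,|g_{t_n}(A)|}.
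\]
For large $n$ this contradicts the choice of $t_n$.
\end{proof}

\noindent\emph{Proof of Proposition \ref{transfer}.}
By the maximum principle, \eqref{hyp} holds for all $|\alpha|\le20B$ and $|\beta|\le40B$. By Cauchy's estimates, for $|\alpha|,|\beta|\le10B$ it may be differentiated in $\alpha$ and $\beta$, with error $O(A^{-2})$.

We have $g_{-t}(\bar\beta)m_{-t}(\bar b)=\overline{g_t(\beta)m_t(b)}$. So \eqref{hyp} says that the functions $Q^{-1/2}g_t(\alpha)m_t(a)$ in $L^2(\nu)$ have the same inner products, up to $A^{-2}$, as the vectors $(1,\kappa_{\alpha,a})$ in $\mathbb C\oplus L^2([0,1]\times[0,\infty))$.

The measure $|g_t(A)m_t(A)|^2d\nu$ thus has mass at least $(1-A^{-2})Q$. Normalize it to a probability measure, with expectation $\mathbf E$. We show that $(\tilde g,\tilde m)$ is admissible with probability at least $0.011$.

For $|\re z|\le6A$ and $|\im z|\le3B$ we have
\[
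\mathbf E\big(|\tilde g(z)|^2+|\tilde m(z)|^2\big)\ll1+\|\kappa_{z,A}\|^2+\|\kappa_{A,z}\|^2\ll B^2e^{12A}.
\]
By the sub-mean value inequality, (a) fails with probability $O(AB^3e^{-2A})$.

Next, at $\alpha=a=z$ we have
\[
\kappa=e^{-z(s+y)}F'(y),\qquad\partial_\alpha\kappa=e^{-z(s+y)}\big(F(y)-sF'(y)\big).
\]
For $A/2\le\re z\le3A/2$ and $|\im z|\le2B$, both have norm $O(1/A)$. Hence in this region
\[
\mathbf E\big(|\tilde g\tilde m-1|^2+|\tilde g'\tilde m|^2\big)\ll A^{-2}.
\]
The region has area $O(AB)$. Using the sub-mean value inequality on discs of radius $A/2$, we see that (b) fails with probability $O(A^{-2}\cdot AB\cdot A^{-2})=O(A^{-1/2})$.

Finally let $z=-2+iv$ with $|v|\le B$. By \eqref{levconst},
\[
\mathbf E|(\tilde g+\tilde g')\tilde m|^2\le(1-A^{-2})^{-1}\big(1+\|\kappa+\partial_\alpha\kappa\|^2+O(A^{-2})\big)\le7.21 .
\]
By Markov's inequality, (c) fails with probability at most $7.21/7.3<0.988$.

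For large $A$ the pair is therefore admissible with probability at least $0.011$, and Lemma \ref{compact} completes the proof. \qed

\section{The mollified product: Proof of Proposition \ref{expand}}\label{s:exp}

Put $\alpha'=\alpha/L$ and $\beta'=\beta/L$. We use the approximate functional equation in the form given by Young \cite[Lemma 4]{Yo}. Define
\[
\Gamma_{\alpha,\beta}(s)=\pi^{-s}\,\Gamma\Big(\frac{\frac12+\alpha'+s+it}2\Big)\Gamma\Big(\frac{\frac12+\beta'+s-it}2\Big),
\]
\[
\mathcal V_{\alpha,\beta}(y,t)=\frac1{2\pi i}\int_{(1)}e^{s^2}\Big(1-\frac{4s^2}{(\alpha'+\beta')^2}\Big)\frac{\Gamma_{\alpha,\beta}(s)}{\Gamma_{\alpha,\beta}(0)}\,y^{-s}\frac{ds}s,
\]
\[
\mathcal S(\alpha,\beta)=\sum_{n_1,n_2\ge1}\frac{\mathcal V_{\alpha,\beta}(n_1n_2,t)}{n_1^{1/2+\alpha'+it}\,n_2^{1/2+\beta'-it}},\qquad
\mathcal X(t)=\pi^{\alpha'+\beta'}\frac{\Gamma_{-\beta,-\alpha}(0)}{\Gamma_{\alpha,\beta}(0)} .
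\]
Then
\[
g_t(\alpha)g_{-t}(\beta)=\mathcal S(\alpha,\beta)+\mathcal X(t)\mathcal S(-\beta,-\alpha)+O(T^{-200}).
\]
In our range $|\alpha'+\beta'|\gg1/L$. Stirling's formula gives, for all fixed $j$ and $n$,
\[
t^j\partial_t^j\mathcal V_{\alpha,\beta}(y,t)\ll L^2(1+y/|t|)^{-n},\qquad t^j\mathcal X^{(j)}(t)\ll1,
\]
and $\mathcal X(t)=(|t|/2\pi)^{-\alpha'-\beta'}(1+O(1/|t|))$.

Multiply by $m_t(a)m_{-t}(b)$, whose terms are indexed by rough $h,k\le T^\theta$. Let $c_q(t)q^{-it}$ be the sum of the terms with $hn_1/(kn_2)=q$. For these terms $hn_1=q_1n$ and $kn_2=q_2n$ with $n$ an integer, so $(hkn_1n_2)^{-1/2}=H(q)^{-1/2}/n$. The divisor bound now gives the stated bound for $c_q^{(j)}$. If $H(q)>T^{1.43}$ then $n_1n_2>T^{1.01}$, and all such terms together are negligible.

Suppose that $q$ is smooth, and put $h_1=h/(h,k)$ and $k_1=k/(h,k)$. Since $h$ and $k$ are rough, the solutions are $n_1=q_1k_1n$, $n_2=q_2h_1n$ with $n\ge1$. The sum over $n$ in $\mathcal S(\alpha,\beta)$ produces the factor $\zeta(1+\alpha'+\beta'+2s)$ inside the integral.

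Move the contour to $\re s=-\delta$. The pole of this zeta factor is cancelled by the quadratic factor in $\mathcal V$, so we pass only the pole at $s=0$. The new integral is
\[
\ll L^{2}\big(H(q)h_1k_1/|t|\big)^\delta\ll L^2H(q)^\delta T^{-\delta/2}.
\]
Since $\sum_{h,k\le T^\theta}(hkh_1k_1)^{-1/2}\ll L^3$, this gives the stated error term.

Write $\zeta^X=\zeta/\zeta_X$ and $F_a(y)=e^{-ay}F(y)$. The residue contributes $K(\alpha,\beta)e_q(\alpha,\beta)$, where
\[
K(\alpha,\beta)=\zeta^X(1+\alpha'+\beta')\sum_{h,k\text{ rough}}\frac{\mu(h)\mu(k)F_a(\log h/L)F_b(\log k/L)}{(hk)^{1/2}\,h_1^{1/2+\beta'}k_1^{1/2+\alpha'}} .
\]
The sum $\mathcal S(-\beta,-\alpha)$ is treated in the same way. So we take $K^+=K(\alpha,\beta)$ and $K^-=K(-\beta,-\alpha)$.

By Mertens' estimates, for $0<|z|\ll\e^{-1/2}$,
\begin{equation}\label{zx}
\zeta^X(1+z/L)=\frac{\Lambda}{z}\big(1+O(\e|z|)+o(1)\big),\qquad\Lambda=\frac{L}{\zeta_X(1)}\asymp\frac1\e .
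\end{equation}
If the mollifiers are omitted, only $h=k=1$ occurs, and \eqref{zx} gives $K^\pm\ll1/\e$.

To evaluate $K(\alpha,\beta)$ we use Fourier inversion, as is done for smooth sieve weights in \cite{Po}. Write
\[
F_a(y)=\int\phi_a(\xi)e^{-uy}d\xi,\qquad F_b(y)=\int\phi_b(\xi')e^{-vy}d\xi',
\]
where $u=100B+i\xi$ and $v=100B+i\xi'$. The functions $\phi_a$ and $\phi_b$ decay faster than any power, uniformly in $a$ and $b$. The sum over $h$ and $k$ becomes the integral, against $\phi_a(\xi)\phi_b(\xi')$, of the absolutely convergent product
\[
\prod_{p>X}\Big(1-p^{-1-\frac{u+\beta}L}-p^{-1-\frac{v+\alpha}L}+p^{-1-\frac{u+v}L}\Big)
=\frac{(1+O(1/X))\,\zeta^X(1+\frac{u+v}L)}{\zeta^X(1+\frac{u+\beta}L)\,\zeta^X(1+\frac{v+\alpha}L)} .
\]
This product is always $O(\e^{-3})$. So the range $\max(|\xi|,|\xi'|)>\e^{-1/2}$ contributes $O(\e)$ to $K(\alpha,\beta)$. In the remaining range we apply \eqref{zx} four times, and the powers of $\Lambda$ cancel. Using $1/(u+v)=\int_0^\infty e^{-(u+v)y}dy$, we obtain
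\begin{align*}
K(\alpha,\beta)&=\frac1{\alpha+\beta}\iint\phi_a(\xi)\phi_b(\xi')\frac{(u+\beta)(v+\alpha)}{u+v}\,d\xi\,d\xi'+o_\e(1)\\
&=\frac1{\alpha+\beta}\int_0^\infty(F_a'-\beta F_a)(F_b'-\alpha F_b)\,dy+o_\e(1).
\end{align*}
The same formula holds with $(-\beta,-\alpha)$ in place of $(\alpha,\beta)$. In particular $K^\pm\ll1$.

Since $F_a(0)F_b(0)=1$, we have
\[
\int_0^\infty(F_a'-\beta F_a)(F_b'-\alpha F_b)\,dy=\alpha+\beta+\int_0^\infty(F_a'+\alpha F_a)(F_b'+\beta F_b)\,dy.
\]
Therefore
\[
K^++e^{-\alpha-\beta}K^-=1+\frac{1-e^{-\alpha-\beta}}{\alpha+\beta}\int_0^\infty(F_a'+\alpha F_a)(F_b'+\beta F_b)\,dy+o_\e(1).
\]
Because $e^{-\alpha s}(F_a'+\alpha F_a)=\kappa_{\alpha,a}$, the right side is $\mathcal K+o_\e(1)$. \qed

\end{document}
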